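\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[linktocpage]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Log Fano manifolds are not birationally bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

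\begin{abstract}
We prove that log Fano manifolds of dimension $n\geq 4$ are not bounded up to stable birational equivalence, even if the boundary has $n-2$ components. For log Fano pairs with dlt singularities, the same happens from dimension $3$ on with the maximal number of boundary components. In dimension at least $11$, such a maximal pair need not be ruled.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\cc$. A \emph{log Fano manifold} is a pair $(X,\Delta)$ formed by a smooth projective variety and a reduced simple normal crossing divisor such that $-(K_X+\Delta)$ is ample. If $\Delta=0$, there are finitely many families in each dimension~\cite{KMM92}. If $\Delta\neq 0$, this fails because of the Hirzebruch surfaces. These surfaces are all rational, so one may hope that boundedness survives up to birational equivalence.

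Two classification results support this hope. Log Fano threefolds were classified by Maeda~\cite{Ma86}, and each of them is birational to a Fano manifold, see Proposition~\ref{prop-three}. In any dimension $n$, the boundary has at most $n$ components~\cite{Lo19}, and the pair is called \emph{maximal} if it has exactly $n$. Loginov and Moraga proved that maximal log Fano manifolds are generalized Bott towers~\cite{LM20}. In particular, they are toric. The guiding principle of \cite{LM20} is that a boundary with many components constrains the geometry of $X$. In this article we show that this principle has severe limits.

A class of varieties is \emph{stably birationally bounded} if each of its members is stably birational to a member of one bounded family, see Definition~\ref{def-bounded}. This is weaker than birational boundedness. Our first result is the following.

\begin{theorem}\label{thm-smooth}
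Let $n\geq 4$ and $1\leq k\leq n-2$. The log Fano manifolds of dimension $n$ with $k$ boundary components are not stably birationally bounded.
\end{theorem}

The bounds $n\geq 4$ and $k\geq 1$ are optimal, and the statement is false for $k=n$ by~\cite{LM20}. We do not treat the one remaining value $k=n-1$. For $n=4$ and $k=1$, our examples have Picard number $2$, and all of them have the same boundary, the product of $\pp^1$ and a del Pezzo surface of degree $2$.

Lin~\cite{Lin03} and Okada~\cite{Ok09} showed that klt Fano varieties are not birationally bounded. By Birkar's theorem~\cite{B21}, this requires log discrepancies tending to zero. In Theorem~\ref{thm-smooth}, both the variety and the components of its boundary are smooth.

One reason to study log Fano manifolds is that they occur as components of semistable degenerations of Fano manifolds. Theorem~\ref{thm-smooth} shows that their birational geometry is much richer than this origin suggests.

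\begin{corollary}\label{cor-main}
Fix an integer $N$ and $\epsilon>0$. There is a four-dimensional log Fano manifold which is stably birational neither to an $\epsilon$-lc Fano variety of dimension at most $N$, nor to a component of a semistable degeneration of Fano manifolds of dimension at most $N$.
\end{corollary}

Next, we turn to singular pairs. A \emph{dlt log Fano pair} is a projective dlt pair $(X,\Delta)$ with $\Delta$ reduced and $-(K_X+\Delta)$ ample. The boundary still has at most $\dim X$ components, see \cite[Section~3.3]{LM20}, and we call the pair maximal in the case of equality. Since the minimal model program produces dlt pairs, one would like a birational form of the Bott tower theorem for them. For log Calabi--Yau pairs of maximal intersection, non-rational examples were found by Kaloghiros and by Svaldi, see~\cite{Ka20}. The log Fano condition is much more restrictive, because a zero-dimensional stratum has to appear while $-(K_X+\Delta)$ is still ample. Nevertheless, no birational form of the theorem holds.

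\begin{theorem}\label{thm-dlt}
\
\begin{enumerate}
\item For every $n\geq 3$, the maximal dlt log Fano pairs of dimension $n$ are not stably birationally bounded.
\item For every $n\geq 11$, there is a maximal dlt log Fano pair $(X,\Delta)$ of dimension $n$ such that $X$ is not ruled.
\end{enumerate}
\end{theorem}

The bound in (1) is optimal, since log Fano surfaces are rational. Part (2) says that even the first projection of a tower may be missing on every birational model. The pairs come from the following construction.

\begin{theorem}\label{thm-compact}
Let $n\geq 2$ and $d\geq 1$, and let
\[
\Psi=x_1\cdots x_n-w^d+G\in \cc[x_1,\dots,x_n,w].
\]
Assume that, for some positive weights of the variables, $x_1\cdots x_n$ and $w^d$ have the same degree and every monomial of $G$ has smaller degree. Then $\{\Psi=0\}\subset\af^{n+1}$ is isomorphic to $X\setminus\Delta$ for a maximal dlt log Fano pair $(X,\Delta)$.
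\end{theorem}

For instance, a smooth cubic threefold can be birational to a maximal dlt log Fano pair, see Example~\ref{ex-cubic}. The general link between degenerations and dlt models of Fano type is due to Xu and Zhuang~\cite{XZ25}. For valuations at infinity on affine varieties, see Wu~\cite{Wu26}. Theorem~\ref{thm-compact} is an explicit instance of this idea in which the boundary is reduced, and we prove it directly.

\section{Sketch of the proof}

Our tool is the motivic volume of Nicaise and Shinder~\cite{NS19}, in the form given by Nicaise and Ottem~\cite{NO21,NO22}. It attaches to a degenerating variety an integral combination of stable birational types. It is usually applied by showing that this combination differs from the class of a point. We use its size instead. By weak semistable reduction, the sum of the absolute values of the coefficients is bounded over all degenerations inside a bounded family, see Proposition~\ref{prop-bound}.

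Now take a fibration $Y\to\pp^1$ with a smooth fiber $F$, and pull it back by a map $\pp^1\to\pp^1$ of degree $a$. The result degenerates to $F\times\pp^1$ with $a$ copies of $Y$ attached. The volume of this degeneration is $a[Y]-(a-1)[F]$. So the pull-backs are unbounded as soon as $Y$ and $F$ are not stably birational, see Proposition~\ref{prop-base-change}.

It remains to find such fibrations whose pull-backs are all log Fano. For Theorem~\ref{thm-smooth}, we blow up the base locus of a pencil of hyperplane sections of a quartic double fourfold. If the exceptional divisor is taken as the boundary, then the relative anti-log canonical class is the hyperplane class. It is nef, so no positivity is lost under base change.

For Theorem~\ref{thm-dlt}(1), we use a one-parameter family of Fricke cubic surfaces. Its total space has a nonzero unramified Brauer class, and its fibers are rational. Every pull-back of this family has an equation of the form required in Theorem~\ref{thm-compact}. To prove that theorem, we compactify $\af^{n+1}$ by $n$ toric divisors and degenerate $\Psi$ to the binomial $x_1\cdots x_n-w^d$.

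\section{Preliminaries}

We use the terminology of~\cite{Ko13} for singularities of pairs. Recall that an lc pair is dlt if and only if it is simple normal crossing (snc) at the generic point of each lc center. A birational property of a pair $(X,\Delta)$ always refers to the variety $X$.

\subsection{Boundedness}
Two varieties $X$ and $X'$ are \emph{stably birational} if $X\times\pp^l$ and $X'\times\pp^{l'}$ are birational for some $l,l'\geq 0$. A variety is \emph{ruled} if it is birational to a product with $\pp^1$.

\begin{definition}\label{def-bounded}
A class of varieties is \emph{stably birationally bounded} if there is a projective morphism $\mathscr{V}\to T$ of schemes of finite type such that every member of the class is stably birational to the fiber over some closed point of $T$.
\end{definition}

By resolution of singularities and Noetherian induction, we may and do assume that $T$ is a disjoint union of quasi-projective varieties and that $\mathscr{V}\to T$ is smooth with connected fibers.

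\subsection{Puiseux series}\label{sub-puiseux}
Put $R=\bigcup_{e}\cc[[t^{1/e}]]$, and let $K$ be its fraction field. It is an algebraic closure of $\cc((t))$. Suppose that finitely many complex varieties and morphisms are given. They are defined over a countable algebraically closed field $k_0\subset\cc$. Since $K$ and $\cc$ have the same transcendence degree over $k_0$, there is an isomorphism
\[
\iota\colon K\to\cc
\]
which is the identity on $k_0$. For each of the given families, $\iota$ identifies the fibers over $K$-points with the fibers over $\cc$-points. This identification respects smoothness, ruledness and stable birational equivalence.

\subsection{Motivic volume}
For a field $k$, let $\zz[\SB_k]$ be the free abelian group on the stable birational types $[X]$ of varieties over $k$. For an element $\gamma$ of this group, we write $\|\gamma\|$ for the sum of the absolute values of its coefficients.

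A flat proper $R$-scheme $\mathscr{X}$ of finite presentation is \emph{strictly toroidal} if, Zariski locally, it admits a smooth morphism to
\[
\Spec R[M]/(\chi^m-t^q).
\]
Here $M$ is a toric monoid, $q\in\qq_{>0}$, and $m\in M$ is such that $\cc[M]/(\chi^m)$ is reduced. For example, a regular projective $\cc[[t]]$-scheme with reduced snc special fiber gives a strictly toroidal $R$-scheme. The \emph{strata} of the special fiber $\mathscr{X}_0$ are the connected components of the intersections of non-empty sets of its irreducible components.

\begin{theorem}[{\cite{NS19}, \cite[Section 3]{NO21}}]\label{thm-vol}
There is a homomorphism $\Vol\colon\zz[\SB_K]\to\zz[\SB_\cc]$ such that, for every strictly toroidal $\mathscr{X}$ with smooth generic fiber,
\[
\Vol[\mathscr{X}_K]=\sum_{S}(-1)^{\operatorname{codim} S}[S].
\]
The sum runs over the strata of $\mathscr{X}_0$, and the codimension is taken in $\mathscr{X}_0$.
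\end{theorem}

\section{Base change of a pencil}

In this section we establish a criterion for unboundedness. We begin with a necessary condition for boundedness.

\begin{proposition}\label{prop-bound}
Let $\mathscr{V}\to T$ be a smooth projective morphism with connected fibers, where $T$ is of finite type. Then there is a constant $C$ such that $\|\Vol[\mathscr{V}_\eta]\|\leq C$ for every $\eta\in T(K)$.
\end{proposition}

\begin{proof}
By Noetherian induction, we may assume that $T$ is a quasi-projective variety, and we may replace it by a dense open subset. Compactify the family and apply weak semistable reduction~\cite[Theorem~0.3]{AK00}. We get an alteration $B$ of a compactification of $T$, with $B$ smooth, and a proper toroidal morphism
\[
g\colon (U_{\mathscr{W}}\subset\mathscr{W})\to (U_B\subset B)
\]
of toroidal embeddings without self-intersection. It is flat with reduced fibers, it satisfies $U_{\mathscr{W}}=g^{-1}(U_B)$, and it is birational to the pull-back of $\mathscr{V}$. After shrinking $T$, every geometric point $b$ of $B$ lying over $T$ belongs to $U_B$, and $\mathscr{W}_b$ is smooth and birational to the corresponding fiber of $\mathscr{V}$.

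Let $\eta\in T(K)$. It lifts to $B(K)$ because $K$ is algebraically closed, and the lift extends to a morphism $\Spec R\to B$. Let $\mathscr{X}$ be the pull-back of $\mathscr{W}$.

We check that $\mathscr{X}$ is strictly toroidal. The morphism $g$ is log smooth and saturated, and the log structures are defined in the Zariski topology. Hence, Zariski locally, $\mathscr{W}$ is smooth over $B\times_{\af^r}\Spec\cc[P]$. Here $B\to\af^r$ is given by local equations of the boundary components through the image of the closed point, and $\mathbb{N}^r\to P$ is a saturated homomorphism of toric monoids. On $\Spec R$ these equations become units times positive rational powers of $t$. The units are removed by the torus action, since $R^\times$ is divisible. This gives charts of the required form, with $M=P\oplus_{\mathbb{N}^r}\mathbb{N}$.

By Theorem~\ref{thm-vol}, $\|\Vol[\mathscr{V}_\eta]\|$ is at most the number of strata of $\mathscr{X}_0$. But $\mathscr{X}_0$ is a fiber of the fixed morphism $g$, so this number is bounded independently of $\eta$.
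\end{proof}

Let $Y$ be a smooth projective variety, and let $f\colon Y\to\pp^1$ be a surjective morphism with connected fibers. For a finite morphism $\phi\colon\pp^1\to\pp^1$, we denote by $Y_\phi$ the pull-back of $Y$ by $\phi$. We call $\phi$ \emph{transverse} if $f$ is smooth over every branch point of $\phi$. In this case $Y_\phi$ is a smooth projective variety.

\begin{proposition}\label{prop-base-change}
Assume that $f$ has a smooth fiber $F$ which is not stably birational to $Y$. Then the varieties $Y_\phi$, with $\phi$ transverse, are not stably birationally bounded.
\end{proposition}

\begin{proof}
Choose the coordinate on $\pp^1$ so that $f=f_1/f_0$ and $F=\{f_0=0\}$, where $f_0$ and $f_1$ are sections of $f^*\mathcal{O}(1)$ without common zeros. For $a\geq 1$, consider the family
\[
\mathscr{Y}=\{f_0\cdot(s_1^a-s_0^a)=t\,f_1s_0^a\}\subset Y\times\pp^1\times\Spec\cc[[t]].
\]
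Its special fiber is the union of $F\times\pp^1$ and the $a$ disjoint divisors $Y\times\{\zeta\}$, where $\zeta^a=1$. The double locus consists of the $a$ varieties $F\times\{\zeta\}$, and $f_1s_0^a$ does not vanish on it. So $\mathscr{Y}$ is regular with reduced snc special fiber. Theorem~\ref{thm-vol} gives
\[
\Vol[\mathscr{Y}_K]=[F\times\pp^1]+a[Y]-a[F]=a[Y]-(a-1)[F].
\]
Since $[Y]\neq[F]$, we have $\|\Vol[\mathscr{Y}_K]\|=2a-1$.

Suppose that a family $\mathscr{V}\to T$ as in Definition~\ref{def-bounded} exists. Take $k_0$ and $\iota$ as in Section~\ref{sub-puiseux} for this family and for $f$. Then $\iota$ identifies $\mathscr{Y}_K$ with $Y_\phi$, where $\phi(s)=(s^a-1)/\iota(t)$. The only possible branch points of $\phi$ are $\infty$ and $-1/\iota(t)$. The morphism $f$ is smooth over the first by the choice of $F$, and over the second because it does not belong to $k_0$. Thus $\phi$ is transverse, and $Y_\phi$ is stably birational to a fiber of $\mathscr{V}\to T$. Applying $\iota^{-1}$, we get $[\mathscr{Y}_K]=[\mathscr{V}_\eta]$ for some $\eta\in T(K)$. For large $a$ this contradicts Proposition~\ref{prop-bound}.
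\end{proof}

\section{Proof of Theorem~\ref{thm-smooth}}

For a quartic form $q$, let $V(q)=\{y^2=q\}$ be the double cover of the projective space branched along $\{q=0\}$. We call $q$ smooth if this hypersurface is smooth. We denote by $H$ the pull-back to $V(q)$ of the hyperplane class.

\begin{lemma}\label{lem-glue}
Let $q_1(x,u)$ and $q_2(x,v)$ be smooth quartic forms, where $x=(x_1,\dots,x_m)$, and assume that $q_1(x,0)=q_2(x,0)$. Then there is a smooth quartic form $q(x,u,v)$ with $q|_{v=0}=q_1$ and $q|_{u=0}=q_2$.
\end{lemma}

\begin{proof}
Take $q=q_1+q_2-q_1(x,0)+uv\,r$, where $r$ is a general quadratic form. The hypersurface $\{q=0\}$ is smooth along $uv=0$, since its two hyperplane sections are smooth. It is smooth elsewhere by Bertini's theorem.
\end{proof}

The next proof uses specialization in the manner of \cite{NS19} and \cite{Sh22}.

\begin{lemma}\label{lem-section}
There are a smooth quartic double fourfold $V$ and a smooth divisor $F\in|H|$ which are not stably birational.
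\end{lemma}

\begin{proof}
Assume the contrary. By Lemma~\ref{lem-glue}, two smooth quartic double solids are then stably birational whenever their branch surfaces have projectively equivalent plane sections.

Let $q_1$ and $q_2$ be any two smooth quartic forms in four variables. Choose smooth plane sections $C_1$ and $C_2$ of the corresponding surfaces. The $j$-invariant of the four points cut out on $C_i$ by a variable line is not constant, since it tends to infinity near a general tangent line. So it takes all but finitely many values. Hence, in suitable coordinates, the equations of $C_1$ and $C_2$ have the same restriction to a line. By Lemma~\ref{lem-glue}, both curves are plane sections of one smooth quartic surface. Therefore $V(q_1)$ and $V(q_2)$ are stably birational. We have shown that all smooth quartic double solids are stably birational to a fixed one, say $W$.

Now let $\{q=0\}$ be a quartic surface with only nodes, and let $\ell$ be a linear form which vanishes at none of them. The only singularities of the family $y^2=q+t^2\ell^4$ over $\cc[[t]]$ are ordinary double points at the nodes of $V(q)$. Blow them up. The special fiber becomes a reduced snc divisor. It consists of a resolution of $V(q)$ and of disjoint smooth quadric threefolds, each meeting the resolution in a smooth quadric surface. Thus the volume of the generic fiber is $[V(q)]$. On the other hand, by Section~\ref{sub-puiseux} the generic fiber is stably birational to $W_K$, whose volume is $[W]$.

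So all nodal quartic double solids are stably birational. This is false: the Artin--Mumford solid with $10$ nodes is not stably rational~\cite{AM72}, while the double solid branched along a Kummer quartic is rational, see~\cite{CPS19}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-smooth}]
Take $V$ and $F=\{u=0\}$ as in Lemma~\ref{lem-section}. We have $-K_V=3H$. For a general linear form $v$, the surface $Z=\{u=v=0\}$ is a smooth del Pezzo surface of degree $2$. Let $Y$ be the blow-up of $V$ along $Z$, and let $f=v/u\colon Y\to\pp^1$. Its fiber over $\infty$ is $F$. By Proposition~\ref{prop-base-change}, the smooth varieties $X=Y_\phi$ with $\phi$ transverse are not stably birationally bounded.

Write $\phi=P/Q$, where $P$ and $Q$ are coprime binary forms of degree $a$. Then
\[
X=\{uP=vQ\}\subset V\times\pp^1
\]
is a divisor of class $H+a\Phi$, where $\Phi$ is the class of a fiber over $\pp^1$. It has Picard number $2$ by the Lefschetz theorem. Put $D_1=Z\times\pp^1$, and let $D_2$ be a general fiber of $X\to\pp^1$. The divisor $D_1+D_2$ is snc. The zero divisor of $u$ on $X$ is $D_1+\{Q=0\}$, so $D_1\sim H-a\Phi$. By adjunction, $-K_X\sim 2H+(2-a)\Phi$. Therefore
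\[
-(K_X+D_1)\sim H+2\Phi\qquad\text{and}\qquad -(K_X+D_1+D_2)\sim H+\Phi.
\]
Both classes are ample. This proves the theorem for $n=4$.

Taking the product with $(\pp^1,0)$ or with $(\pp^1,\mathrm{pt})$ preserves the log Fano condition and the stable birational type. It raises $n$ by one, and it raises $k$ by zero or one, respectively. This gives all the remaining cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
By Theorem~\ref{thm-smooth}, it is enough to show that both classes in the statement are bounded. For the first one this is~\cite{B21}.

For the second, recall that a semistable degeneration of Fano manifolds is the reduced snc special fiber of a projective family $\mathscr{X}$ over a curve germ, with $\mathscr{X}$ smooth and $-K_{\mathscr{X}}$ relatively ample. Let $X$ be a component of it, let $m=\dim X$, and put $L=-K_{\mathscr{X}}|_X$. Then $L^m$ is at most the anticanonical degree of the general fiber, which is bounded by~\cite{KMM92}. Since $-K_X-L$ is effective and $K_X+(m+1)L$ is nef, the number $K_X\cdot L^{m-1}$ is bounded as well. Smooth polarized varieties for which these two numbers are bounded form a bounded family~\cite{KM83}.
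\end{proof}

For completeness, we explain why dimension $4$ is the first possible one. The next statement is contained in Maeda's classification~\cite{Ma86}.

\begin{proposition}\label{prop-three}
Every three-dimensional log Fano manifold is birational to a Fano manifold.
\end{proposition}

\begin{proof}
Log Fano manifolds are rationally connected~\cite{Zh06}. We prove the claim for every smooth projective rationally connected threefold with $-K_X\sim L+D$, where $L$ is an ample Cartier divisor and $D\geq 0$. We may assume that $D\neq0$. Then $K_X+L$ is negative on some extremal ray, and this ray has length at least $2$. By~\cite{Mo82}, there are three possibilities. In the first, $X$ is a Fano manifold. In the second, $X$ is a $\pp^1$-bundle over a surface, or a fibration in quadrics or planes over a curve, and so it is rational. In the third, $X$ is the blow-up of a point on a smooth threefold. The push-forward of $L$ is then ample by the Nakai--Moishezon criterion, and we conclude by induction on the Picard number.
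\end{proof}

\section{Construction of maximal pairs}

In this section we prove Theorem~\ref{thm-compact}. Put $\Psi_0=x_1\cdots x_n-w^d$. Let $U$ and $U_0$ be the hypersurfaces defined in $\af^{n+1}$ by $\Psi$ and $\Psi_0$. Both are integral, because $\Psi_0$ is irreducible and is the leading form of $\Psi$. The hypersurface $U_0$ is smooth in codimension one, so it is a normal toric variety.

\subsection{The ambient toric variety}
We identify monomials with their exponents in $\zz^{n+1}$, and put
\[
\mu=(1,\dots,1,-d),\qquad e=(0,\dots,0,1).
\]
Let $\mu^\perp$ be the lattice of integral weights orthogonal to $\mu$. Consider the weights $\xi\in\mu^\perp\otimes\rr$ with positive coordinates such that $\langle m,\xi\rangle<d\langle e,\xi\rangle$ for every monomial $m$ of $G$. By assumption, they form a non-empty open convex cone. It contains a basis $\xi_1,\dots,\xi_n$ of $\mu^\perp$, since any rational simplicial subcone has a unimodular subdivision. Put $c_i=\langle e,\xi_i\rangle$ and
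\[
\Pi=\{m\in\rr^{n+1}_{\geq0}\mid \langle m,\xi_i\rangle\leq c_i\ \text{ for }1\leq i\leq n\}.
\]

The origin is a vertex of the polytope $\Pi$, and near it $\Pi$ coincides with the positive orthant. The equations $\langle m,\xi_i\rangle=c_i$, for $1\leq i\leq n$, cut out the edge from $e$ to $e+\mu/d$. The interior points of this edge have positive coordinates. So each of the inequalities defining $\Pi$ gives a facet, and $-\xi_1,\dots,-\xi_n$ span a smooth cone of the normal fan.

Let $\bP$ be the projective toric variety of $\Pi$. Let $E_i$ be the toric divisor of the ray $-\xi_i$, and put $E=\sum E_i$. Let $\Gamma$ be the sum of the other $n+1$ toric divisors. Then
\[
\bP\setminus E=\af^{n+1},\qquad \bP\setminus\Gamma\simeq\af^n\times\mathbb{G}_m.
\]
On the second chart we have monomial coordinates $(t_1,\dots,t_n,z)$, where $E_i=\{t_i=0\}$ and $z=x_1\cdots x_n/w^d$. The divisor $L=\sum c_iE_i$ corresponds to $\Pi$, so it is $\qq$-Cartier and ample.

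Let $X$ and $X_0$ be the closures of $U$ and $U_0$ in $\bP$. Taking the divisors of the functions $\Psi$, $\Psi_0$ and $x_1\cdots x_nw$, we obtain
\begin{equation}\label{eq-classes}
X\sim X_0\sim dL,\qquad -(K_{\bP}+E)\sim\Gamma\sim(d+1)L.
\end{equation}
In particular, all these divisors are $\qq$-Cartier.

\begin{lemma}\label{lem-boundary}
The following assertions hold.
\begin{enumerate}
\item The pairs $(\bP,X+E)$ and $(\bP,X_0+E)$ are snc along $E\setminus\Gamma$.
\item $X_0$ is a normal toric variety, and $X_0\cap E_1,\dots,X_0\cap E_n$ are distinct prime toric divisors which are not contained in $\Gamma$.
\item $X\cap E_i=X_0\cap E_i$ as sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the choice of the weights, every monomial of $G/w^d$ vanishes along every $E_i$. So on $\bP\setminus\Gamma$ the divisor $X$ is given by
\[
z-1+t_1\cdots t_n\,\rho=0
\]
for some regular function $\rho$, and $X_0$ is given by $z-1=0$. Along $E$, the derivative of either equation with respect to $z$ is equal to $1$.

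(2) We have $\bP=\Proj\bigoplus_l S_l$, where $S_l$ is spanned by the monomials in $l\Pi$. Put $M=\zz^{n+1}/\zz\mu$, and let $\overline{\Pi}$ be the image of $\Pi$ in $M\otimes\rr$. Since $U_0$ is normal, every point of $M$ in the image of the positive orthant is represented by a monomial. The weights $\xi_i$ are defined on $M$. Hence the image of $S_l$ in $\cc[U_0]$ is spanned by all the lattice points of $l\overline{\Pi}$. Thus $X_0$ is the normal toric variety of $\overline{\Pi}$, and $X_0\cap E_i$ is the orbit closure given by the face $\langle m,\xi_i\rangle=c_i$. In particular, it is irreducible. On $\bP\setminus\Gamma$ it is the set $\{z=1,\ t_i=0\}$.

(3) Choose $r>0$ such that $rdL$ is Cartier. Then $\Psi^r$ and $\Psi_0^r$ are sections of $\mathcal{O}_{\bP}(rdL)$ with zero sets $X$ and $X_0$. Their difference has a pole of order less than $rdc_i$ along $E_i$. So, as a section, it vanishes on $E_i$.
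\end{proof}

\subsection{Singularities}

\begin{proposition}\label{prop-dlt}
The pair $(\bP,X+E)$ is dlt.
\end{proposition}

\begin{proof}
Multiply each monomial $m$ of $\Psi$ by $\lambda^{dc_1-\langle m,\xi_1\rangle}$. We get a polynomial $\Psi_\lambda\in\cc[x_1,\dots,x_n,w,\lambda]$, which equals $\Psi_0$ at $\lambda=0$ and $\Psi$ at $\lambda=1$. Let $\mathscr{X}\subset\bP\times\af^1$ be the closure of its zero set. It is linearly equivalent to the pull-back of $dL$, and it restricts to $X_0$ on $\bP\times\{0\}$. Over $\af^1\setminus\{0\}$, the one-parameter subgroup $\xi_1$ identifies $\mathscr{X}$ with $X\times(\af^1\setminus\{0\})$ and preserves $E$ and $\Gamma$.

First, we show that $(\bP,X+E+\epsilon\Gamma)$ is lc for small rational $\epsilon>0$. By Lemma~\ref{lem-boundary}, $\bP$ is smooth at every codimension one point of $X_0$. So the different of $E+\epsilon\Gamma$ on $X_0$ is its restriction. This is a toric divisor with coefficients in $[0,1]$, and hence it defines an lc pair. By inversion of adjunction~\cite{Kaw07}, the pair $(\bP,X_0+E+\epsilon\Gamma)$ is lc near $X_0$. Away from $X_0$ it is lc because $E+\epsilon\Gamma$ is a toric boundary. A second application of inversion of adjunction shows that
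\[
\bigl(\bP\times\af^1,\ \mathscr{X}+(E+\epsilon\Gamma)\times\af^1+\bP\times\{0\}\bigr)
\]
is lc over a neighborhood of $0\in\af^1$. The claim follows from the product structure over $\af^1\setminus\{0\}$. In particular, $(\bP,X+E)$ is lc, and none of its lc centers lies in $\Gamma$.

Next, we show that $(\af^{n+1},U)$ is plt. The hypersurface $\{\Psi_\lambda=0\}\subset\af^{n+2}$ is flat over $\af^1$. Consider the set of its points at which the fiber has rational singularities. This set is open~\cite{El78}, and it contains the origin since $U_0$ is toric. It is also invariant under the $\mathbb{G}_m$-action with the positive weights $(\xi_1,1)$. So it is the whole hypersurface. Thus $U$ has rational Gorenstein, hence canonical, singularities. The claim follows by inversion of adjunction~\cite[Theorem~4.9]{Ko13}.

Finally, let $W$ be an lc center of $(\bP,X+E)$. If $W\not\subset E$, then $W=X$ by the second claim. If $W\subset E$, then the generic point of $W$ lies in $E\setminus\Gamma$ by the first claim, and Lemma~\ref{lem-boundary}(1) applies. In both cases the pair is snc at the generic point of $W$.
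\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-compact}]
Let $\Delta$ be the different of $E$ on $X$. By Proposition~\ref{prop-dlt} and dlt adjunction~\cite[Section~4.2]{Ko13}, the variety $X$ is normal and $(X,\Delta)$ is dlt. By Lemma~\ref{lem-boundary}, $X\setminus U$ is the union of the $n$ distinct prime divisors $D_i=X\cap E_i$, and $(\bP,X+E)$ is snc at their generic points. Since $\bP$ is smooth along $U$, we get $\Delta=D_1+\dots+D_n$. By \eqref{eq-classes}, the divisor $-(K_X+\Delta)\sim_\qq L|_X$ is ample.
\end{proof}

\begin{example}\label{ex-cubic}
Let $q$ be a general quadratic form in five variables. The cubic threefold $x_1x_2x_3-w^3+x_0q=0$ is smooth. Indeed, its section $x_0=0$ has three singular points, $q$ does not vanish at them, and Bertini's theorem applies on $x_0\neq0$. By Theorem~\ref{thm-compact}, the affine part $x_0\neq 0$ is the complement of the boundary in a maximal dlt log Fano threefold. This threefold is not rational~\cite{CG72}.
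\end{example}

\section{A family of Fricke surfaces}

To apply Proposition~\ref{prop-base-change}, we need an example which is not stably rational. Put $p_j=w+j$ for $1\leq j\leq4$, and
\begin{gather*}
A=p_1p_2+p_3p_4,\qquad B=p_1p_4+p_2p_3,\qquad C=p_1p_3+p_2p_4,\\
D=4-p_1^2-p_2^2-p_3^2-p_4^2-p_1p_2p_3p_4.
\end{gather*}
Let $\mathcal{S}\subset\af^4$ be the threefold
\begin{equation}\label{eq-fricke}
xyz+x^2+y^2+z^2=Ax+By+Cz+D.
\end{equation}
For fixed $w$, this is Fricke's equation for the $\mathrm{SL}_2$-characters of a four-punctured sphere with boundary traces $p_j$. The identities used below are classical, see~\cite{BG99}, and the Brauer groups of these surfaces over number fields were studied in~\cite{Da24}. The proof follows the method of Artin and Mumford~\cite{AM72} in the form given by Colliot-Th\'el\`ene and Ojanguren~\cite{CTO89}.

\begin{proposition}\label{prop-brauer}
The general fiber of $w\colon\mathcal{S}\to\af^1$ is a rational surface, and the unramified Brauer group of $\cc(\mathcal{S})$ is nonzero. In particular, $\mathcal{S}$ is not stably rational.
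\end{proposition}

\begin{proof}
Put $\delta=x^2-4$, $\delta_j=p_j^2-4$, and
\[
g=x^2-p_1p_2x+p_1^2+p_2^2-4,\qquad h=x^2-p_3p_4x+p_3^2+p_4^2-4.
\]
The polynomial $\delta_1\delta_2\delta_3\delta_4\in\cc[w]$ has eight distinct roots. Direct expansion gives
\begin{gather}
4g=(2p_2-p_1x)^2-\delta\delta_1=(2p_1-p_2x)^2-\delta\delta_2=(2x-p_1p_2)^2-\delta_1\delta_2,\label{eq-g}\\
gh=\delta(x^2-Ax-D)+B^2+C^2-xBC.\label{eq-gh}
\end{gather}
The analogue of \eqref{eq-g} holds for $h$, with the indices $3$ and $4$. Put $u=2z+xy-C$ and $v=\delta y-xC+2B$. Multiplying \eqref{eq-fricke} by $4\delta$ and using \eqref{eq-gh}, we get
\[
v^2-\delta u^2=4gh.
\]
So a general fiber of $w$ is birational to a conic bundle over the $x$-line, and hence it is rational. Moreover, $\cc(\mathcal{S})$ is the function field of the conic over $\cc(w,x)$ attached to the quaternion algebra $(\delta,gh)$. By Witt's theorem, this algebra generates the kernel of $\Br\cc(w,x)\to\Br\cc(\mathcal{S})$. Let $\alpha\in\Br\cc(\mathcal{S})$ be the common image of $(\delta,g)$ and $(\delta,h)$.

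We show that $\alpha\neq0$. By \eqref{eq-g}, $g$ and $h$ are irreducible polynomials in $\cc(w)[x]$, with the distinct discriminants $\delta_1\delta_2$ and $\delta_3\delta_4$. The residue field at $g$ is $\cc(w)(\sqrt{\delta_1\delta_2})$. In this field $\delta\delta_1$ is a nonzero square by \eqref{eq-g}, while $\delta_1$ is not a square. So $(\delta,g)$ has a nonzero residue at $g$. In the same way, $(\delta,h)$ has a nonzero residue at $h$. Therefore $(\delta,g)$ is equal neither to $0$ nor to $(\delta,gh)$, which means that $\alpha\neq0$.

We show that $\alpha$ is unramified. By \eqref{eq-g}, $g$ is a norm from the extensions given by $\sqrt{\delta\delta_1}$ and by $\sqrt{\delta\delta_2}$, and similarly for $h$. Hence
\begin{equation}\label{eq-alpha}
\alpha=(\delta_1,g)=(\delta_2,g)=(\delta_3,h).
\end{equation}
Let $\nu$ be a discrete valuation of $\cc(\mathcal{S})$ which is trivial on $\cc$. We consider two cases.

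\textbf{Case 1.} The valuation $\nu$ is non-trivial on $\cc(w)$. Then the completion at $\nu$ contains the completion of $\cc(w)$ at a point of $\pp^1$. At this point $\delta_1$ or $\delta_2$ has even order, so it is a square in the completion. By \eqref{eq-alpha}, $\alpha$ vanishes in the completion at $\nu$.

\textbf{Case 2.} The valuation $\nu$ is trivial on $\cc(w)$. Then all the $\delta_j$ are units. If $\nu(x)<0$, then $\nu(g)=2\nu(x)$ is even. If $\nu(x)\geq0$, then $g$ or $h$ is a unit, because they are coprime in $\cc(w)[x]$. In either case \eqref{eq-alpha} shows that the residue of $\alpha$ at $\nu$ is zero.

Finally, the unramified Brauer group is a stable birational invariant which vanishes for $\pp^n$, see~\cite{CTO89}.
\end{proof}

\section{Proof of Theorem~\ref{thm-dlt}}

\begin{proof}[Proof of Theorem~\ref{thm-dlt}(1)]
Let $Y$ be a smooth projective model of $\mathcal{S}$ on which $w$ defines a morphism $f\colon Y\to\pp^1$. By Propositions~\ref{prop-brauer} and~\ref{prop-base-change}, the threefolds $Y_\phi$ are not stably birationally bounded. We show that each $Y_\phi$ is birational to a maximal dlt log Fano pair.

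Choose the coordinate $s$ on the source of $\phi$ so that $\phi(\infty)=\infty$. Then $\phi=P/Q$ for polynomials $P,Q\in\cc[s]$ of degrees $b+c$ and $b$, where $c\geq1$. In \eqref{eq-fricke}, substitute $w=\phi(s)$ and $(x,y,z)=Q^{-2}(x_1,x_2,x_3)$, and multiply by $Q^6$. We see that $Y_\phi$ is birational to the hypersurface
\[
x_1x_2x_3+Q^2(x_1^2+x_2^2+x_3^2)=Q^4\bigl(A(\phi)x_1+B(\phi)x_2+C(\phi)x_3\bigr)+Q^6D(\phi).
\]
The polynomials $A$, $B$, $C$ have degree $2$ in $w$, and $D$ has degree $4$. So $Q^4A(\phi)$, $Q^4B(\phi)$ and $Q^4C(\phi)$ are polynomials in $s$ of degree $4b+2c$, and $Q^6D(\phi)$ is a polynomial of degree $d=6b+4c$. After rescaling $s$, we may assume that the last one is monic.

Give $s$ weight $3$ and each $x_j$ weight $d$. Then $x_1x_2x_3$ and $s^d$ have degree $18b+12c$. The terms which are quadratic in the $x_j$ have degree at most $18b+8c$, and the terms which are linear in them have degree at most $18b+10c$. The remaining terms are smaller powers of $s$. Thus Theorem~\ref{thm-compact} applies, and the case $n=3$ is proved. For $n>3$, take the product with $n-3$ copies of $(\pp^1,\mathrm{pt})$.
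\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dlt}(2)]
Koll\'ar proved that a very general hypersurface in $\pp^{n+1}$ of degree at least $2\lceil (n+3)/3\rceil$ is not ruled~\cite{Ko95}. For $n\geq11$, this bound is at most $n-1$. So there is a form $q(x_0,\dots,x_n,w)$ of degree $n-1$ which defines a smooth non-ruled hypersurface. Consider the family
\[
t\,(x_1\cdots x_n-w^n)+x_0q=0
\]
in $\pp^{n+1}$ over $\cc[[t]]$. The affine part $x_0=1$ of its geometric generic fiber is
\[
x_1\cdots x_n-w^n+t^{-1}q(1,x_1,\dots,x_n,w)=0.
\]
An isomorphism $\iota$ as in Section~\ref{sub-puiseux} turns this into a complex hypersurface $U$ which satisfies the assumption of Theorem~\ref{thm-compact}, with all weights equal to $1$. Hence $U$ is the complement of the boundary in a maximal dlt log Fano pair. It remains to show that $U$ is not ruled.

The variety $U$ is normal, and both the section $x_0=0$ of the generic fiber and the special fiber are reduced. So the total space of the family is a hypersurface which is regular in codimension one, and hence it is normal. By Matsusaka's theorem~\cite[Theorem~IV.1.6]{Ko96}, if the geometric generic fiber of such a family is ruled, then so is every multiplicity one component of the special fiber. The component $\{q=0\}$ is not ruled. Therefore $U$ is not ruled.
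\end{proof}

\begin{thebibliography}{KMM92}

\bibitem[AK00]{AK00} D.~Abramovich and K.~Karu, \emph{Weak semistable reduction in characteristic $0$}, Invent. Math. \textbf{139} (2000), 241--273.

\bibitem[AM72]{AM72} M.~Artin and D.~Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem[BG99]{BG99} R.~Benedetto and W.~Goldman, \emph{The topology of the relative character varieties of a quadruply-punctured sphere}, Experiment. Math. \textbf{8} (1999), 85--103.

\bibitem[B21]{B21} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.

\bibitem[CPS19]{CPS19} I.~Cheltsov, V.~Przyjalkowski and C.~Shramov, \emph{Which quartic double solids are rational?}, J. Algebraic Geom. \textbf{28} (2019), 201--243.

\bibitem[CG72]{CG72} H.~Clemens and P.~Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. (2) \textbf{95} (1972), 281--356.

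\bibitem[CTO89]{CTO89} J.-L.~Colliot-Th\'el\`ene and M.~Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. \textbf{97} (1989), 141--158.

\bibitem[Da24]{Da24} Q.-D.~Dao, \emph{Brauer--Manin obstruction for integral points on Markoff-type cubic surfaces}, J. Number Theory \textbf{254} (2024).

\bibitem[El78]{El78} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978), 139--147.

\bibitem[Ka20]{Ka20} A.-S.~Kaloghiros, \emph{Some examples of Calabi--Yau pairs with maximal intersection and no toric model}, in: Birational geometry and moduli spaces, Springer INdAM Ser. \textbf{39}, 2020.

\bibitem[Kaw07]{Kaw07} M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem[Ko95]{Ko95} J.~Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. \textbf{8} (1995), 241--249.

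\bibitem[Ko96]{Ko96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Ko13]{Ko13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[KM83]{KM83} J.~Koll\'ar and T.~Matsusaka, \emph{Riemann--Roch type inequalities}, Amer. J. Math. \textbf{105} (1983), 229--252.

\bibitem[KMM92]{KMM92} J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992), 765--779.

\bibitem[Lin03]{Lin03} J.~Lin, \emph{Birational unboundedness of $\qq$-Fano threefolds}, Int. Math. Res. Not. (2003), no.~6, 301--312.

\bibitem[Lo19]{Lo19} K.~Loginov, \emph{On semistable degenerations of Fano varieties}, preprint (2019); Eur. J. Math. \textbf{8} (2022).

\bibitem[LM20]{LM20} K.~Loginov and J.~Moraga, \emph{Maximal log Fano manifolds are generalized Bott towers}, arXiv:2012.00266.

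\bibitem[Ma86]{Ma86} H.~Maeda, \emph{Classification of logarithmic Fano threefolds}, Compositio Math. \textbf{57} (1986), 81--125.

\bibitem[Mo82]{Mo82} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. (2) \textbf{116} (1982), 133--176.

\bibitem[NO21]{NO21} J.~Nicaise and J.~C.~Ottem, \emph{A refinement of the motivic volume, and specialization of birational types}, in: Rationality of varieties, Progr. Math. \textbf{342}, 2021; arXiv:2004.08161.

\bibitem[NO22]{NO22} J.~Nicaise and J.~C.~Ottem, \emph{Tropical degenerations and stable rationality}, Duke Math. J. \textbf{171} (2022), 3023--3075.

\bibitem[NS19]{NS19} J.~Nicaise and E.~Shinder, \emph{The motivic nearby fiber and degeneration of stable rationality}, Invent. Math. \textbf{217} (2019), 377--413.

\bibitem[Ok09]{Ok09} T.~Okada, \emph{On the birational unboundedness of higher dimensional $\qq$-Fano varieties}, Math. Ann. \textbf{345} (2009), 195--212.

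\bibitem[Sh22]{Sh22} E.~Shinder, \emph{Variation of stable birational types of hypersurfaces}, with an appendix by C.~Voisin, in: Recent developments in algebraic geometry, Cambridge University Press, 2022.

\bibitem[Wu26]{Wu26} Y.~Wu, \emph{On polarizations of affine Calabi--Yau varieties}, arXiv:2610.32036.

\bibitem[XZ25]{XZ25} C.~Xu and Z.~Zhuang, \emph{Stable degenerations of singularities}, J. Amer. Math. Soc. \textbf{38} (2025).

\bibitem[Zh06]{Zh06} Q.~Zhang, \emph{Rational connectedness of log $\qq$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.

\end{thebibliography}

\end{document}
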